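\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathfrak M}
\newcommand{\bV}{\mathbf V}
\newcommand{\oV}{\mathring{\mathbf V}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cEc}{\check{\mathcal E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\Fl}{\mathrm{Fl}}
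\newcommand{\IC}{\mathbf{IC}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sv}{\mathsf v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title[Perverse sheaves on arbitrary hypertoric varieties]{Perverse sheaves and Ringel duality for arbitrary affine hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torus equivariant perverse sheaves on any affine hypertoric variety, constructible along the symplectic leaves and with coefficients in any field, form a highest weight category, and we compute its Ringel dual in terms of the Gale dual arrangement. Braden and Mautner treated unimodular varieties, for which the Ringel dual is the category of perverse sheaves on the Gale dual variety. We show that without unimodularity this duality fails in every positive characteristic. For the categories attached to cyclic flats it holds in characteristic $p$ whenever the nonzero maximal minors agree up to sign modulo $p$, and this condition is best possible among those stable under minors and repetition of hyperplanes. The proofs rest on a presentation by a quiver with relations, whose unimodular case is a conjecture of Mautner.
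\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an affine hypertoric variety $\M$. Braden and Mautner \cite{BM} studied the torus equivariant perverse $k$-sheaves on $\M$ which are constructible along the symplectic leaves. Assuming that $\M$ is unimodular, so that it has a symplectic resolution, they proved that these sheaves form a highest weight category, and that its Ringel dual is obtained by replacing $\M$ with the Gale dual variety $\M^!$. In this paper we determine what becomes of these two statements when the assumption is dropped. The first remains true. The second is false in general, and we give a description of the Ringel dual which is valid for every $\M$ and every $k$.

The arguments of \cite{BM} are built on the direct images of constant sheaves from symplectic resolutions. A general hypertoric variety has only orbifold resolutions, and the constant sheaf on an orbifold need not be self-dual in positive characteristic. Our proofs make no use of these sheaves, and they do not depend on the unimodular case.

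\subsection{Main results}
Let $I$ be a finite set, and let $\M=\M(V)$ be the affine hypertoric variety of a sublattice $V\subset\Z^I$. The coordinate functions on $V$ define a matroid on $I$. For a basis $B$ of this matroid, let $m(B)$ be the absolute value of the corresponding maximal minor of $V$. Unimodularity means that $m(B)=1$ for all $B$.

The variety $\M$ has a stratum $S_F$ for each flat $F$, and each stratum carries a single simple equivariant perverse sheaf $\IC_F$. Given a set $\cF$ of flats, let $\Perv_\cF(\M,k)$ be the category of equivariant perverse sheaves whose composition factors are among the $\IC_F$ with $F\in\cF$. Three choices of $\cF$ give categories
\[\Perv_\cyc(\M,k)\subset\Perv_\leaf(\M,k)\subset\Perv_\all(\M,k).\]
The largest uses all flats, the middle one consists of the sheaves constructible along the symplectic leaves, and the smallest uses the cyclic (that is, coloop-free) flats. For unimodular $V$ the two smaller ones coincide with the category of \cite{BM}. In Definition \ref{def:A} we attach a ring $A(V)$ to $V$ by means of a quiver with explicit relations.

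\begin{mainthm}\label{thm:A}
For every $V$ and every field $k$, the category $\Perv_\all(\M,k)$ is equivalent to the category of finite-dimensional $A(V)\otimes k$-modules. Both $\Perv_\all(\M,k)$ and $\Perv_\leaf(\M,k)$ are highest weight categories for the closure order. So is $\Perv_\cyc(\M,k)$, provided that no $m(B)$ vanishes in $k$.
\end{mainthm}

A highest weight category is determined by the differential graded (dg) category formed by its standard objects; we call this dg category, up to quasi-equivalence, its \emph{model}. In Section \ref{sec:dg} we write down two dg categories $\cE(V)$ and $\cEc(V)$ whose objects are the subsets of $I$. They have the same finite bases. The structure constants of the first are indices of lattices built from the \emph{saturated} spans of the coordinate functions, and those of the second are built from the spans themselves.

\begin{mainthm}\label{thm:B}
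Let $V$ be saturated, with Gale dual $V^!=V^\perp$, and let $k$ be any field. If $\Perv_\cF(\M,k)$ is one of the highest weight categories of Theorem \ref{thm:A}, then its model is the full subcategory of $\cE(V)\otimes k$ on the flats in $\cF$. The model of its Ringel dual is the full subcategory of $\cEc(V^!)\otimes k$ on the complements of these flats.
\end{mainthm}

For unimodular $V$ all the indices equal $1$, so $\cEc(V^!)=\cE(V^!)$ and we recover the duality theorem of \cite{BM}. The next result locates the limit of that theorem. Say that a saturated lattice is \emph{derived from} $V$ if it is obtained by repeatedly restricting to a coordinate hyperplane, deleting a coordinate and saturating, or duplicating a coordinate. This includes $V$ itself.

\begin{mainthm}\label{thm:C}
Let $V$ be saturated and let $k$ have characteristic $p>0$. The following are equivalent.
\begin{enumerate}
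\item[(a)] The numbers $m(B)$ are all congruent up to sign modulo $p$.
\item[(b)] For every lattice $U$ derived from $V$, the Ringel dual of $\Perv_\cyc(\M(U),k)$ is $\Perv_\cyc(\M(U^!),k)$.
\end{enumerate}
Moreover, for $V=\Z(1,\dots,1,p)\subset\Z^{p+1}$ the categories $\Perv_\leaf(\M,k)$ and $\Perv_\leaf(\M^!,k)$ each have two simple objects, but they are not Ringel dual.
\end{mainthm}

\begin{remark}
Condition (a) holds in characteristic $3$ whenever all $m(B)$ are powers of $2$. This covers the Coxeter arrangements of type $B_n$, which are not unimodular for $n\ge2$.
\end{remark}

\begin{remark}
When no $m(B)$ vanishes in $k$, a change of basis turns $\cEc(V^!)$ into $\cE(V^!)$ with all nonzero structure constants inverted (Remark \ref{rem:invert}). Thus Ringel duality inverts the multiplicities, whereas Gale duality preserves them. Our description of the Ringel dual is algebraic; we do not construct a sheaf-theoretic functor between $\M$ and $\M^!$.
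\end{remark}

\subsection{Morse groups and projective objects}
As in the last section of \cite{BM}, we obtain exact functors from the hyperk\"ahler moment map $\M\to V\otimes\R^3$. As in the work of Mirkovi\'c and Vilonen \cite{MV}, we study them first over $\Z$. Their values on costandard objects are cohomology groups of complements of subspaces of codimension three. Residues along these subspaces give half of the arrows of our quiver, and Verdier duality gives the other half. All the relations then follow from the computation of one intersection form, and this is where the numbers $m(B)$ appear. Projective objects are constructed as subobjects of sums of integral standard objects. To show that they remain projective over a field, we use a variant of the dimension bound for projectives in \cite{BM}.

\subsection{Matroidal Schur algebras}
The algebras of \cite{BM} were generalized to all matroids in \cite{BMmat}. Recently Mautner \cite{Ma} defined an extended matroidal Schur algebra by generators and relations. He proved that it has a triangular decomposition, identified its standard modules with the flag spaces of \cite{SV,BV}, and made it act on the independence complex. He also conjectured that its modules are the objects of $\Perv_\all(\M,k)$ when $\M$ is unimodular. Our ring $A(V)$ is Mautner's algebra with lattice indices inserted in the relations, and Section \ref{sec:algebra} adapts the facts just mentioned to this setting. The two algebras are equal for unimodular $V$, so Theorem \ref{thm:A} proves his conjecture.

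The function $m$ is the multiplicity of an arithmetic matroid \cite{DM}. When it is trivial, the morphism complexes of $\cE(V)$ come from the double complexes of Denham \cite{De1}, which are also used in \cite{BMmat}; see \cite{De2} as well. For a general treatment of Ringel duality through the derived endomorphisms of standard objects, see \cite{BK}.

\subsection{Contents}
Section \ref{sec:arr} introduces the ring $A(V)$. Section \ref{sec:geom} sets up the geometry and the Morse functors, and Section \ref{sec:std} evaluates these functors on standard and costandard objects. Theorem \ref{thm:A} is proved in Section \ref{sec:proj}. The dg model is constructed in Section \ref{sec:dg}, and Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:gale}. Two longer verifications are deferred to Section \ref{sec:tech}.

\section{Arrangements and their multiplicities}\label{sec:arr}

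\subsection{Integral arrangements}
Let $V\subset\Z^I$ be a sublattice of rank $d$. We allow loops and coloops, and until Section \ref{sec:gale} we do not require $V$ to be saturated. Let $a_i\in V^*$, $i\in I$, be the coordinate functions. For $X\subset I$, let $Q_X\subset V^*$ be the subgroup generated by the $a_i$ with $i\in X$, and let $N_X$ be its saturation. Put
\[r(X)=\operatorname{rk}N_X,\qquad n(X)=|X|-r(X),\qquad m(X)=[N_X:Q_X].\]
Matroid terminology refers to the rank function $r$, and $\overline X$ is the smallest flat containing $X$. If $r(X\cup B)=r(X)+|B|$, we put
\[m_X(B)=[N_{X\cup B}:N_X+Q_B].\]
Multiplicativity of indices gives
\begin{equation}\label{eq:mult}
m(X\cup B)=m(X)\,m_X(B),\qquad m_X(B\sqcup C)=m_X(B)\,m_{X\cup B}(C).
\end{equation}
It follows that each $m(X)$ and each $m_X(B)$ divides the multiplicity of some basis.

A pair of subsets $(Z,F)$ is \emph{modular} if $r(Z)+r(F)=r(Z\cap F)+r(Z\cup F)$, or equivalently if $N_Z\cap N_F=N_{Z\cap F}$. For a modular pair we define
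\[\kappa(Z,F)=[N_{Z\cup F}:N_Z+N_F],\qquad \check\kappa(Z,F)=[Q_Z\cap Q_F:Q_{Z\cap F}].\]
For other pairs both numbers are defined to be $0$.

\subsection{Flats and flag spaces}
Let $V_X$ be the image of $V$ in $\Z^X$; its dual lattice is $N_X$. For a flat $F$, put $V^F=V\cap\Z^{I\setminus F}$ and $d^F=\operatorname{rk}V^F$. For flats $G\subset E$, put $V^G_E=V^G/V^E\subset\Z^{E\setminus G}$. A basis $B$ of this arrangement has multiplicity $m_G(B)$. We write $F\lessdot E$ if $F\subset E$ are flats whose ranks differ by one. Let $\mu^G_E$ be the absolute value of the M\"obius function of the lattice of flats; it is zero unless $G\subset E$.

A flat $F$ is cyclic if $V_F$ contains no nonzero multiple of a coordinate vector. We call it a \emph{leaf flat} if $V_F$ contains no coordinate vector.

Let $\Lambda$ be the ring generated by $e_i$, $i\in I$, subject to $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\ne j$. An ordering of $I$ gives a basis of monomials $e_X$, $X\subset I$, and left multiplication by $e_i$ either inserts or removes the index $i$. We write $|x|$ for the length of a monomial and $\Lambda(J)$ for the span of the $e_X$ with $X\subset J$, and we put $\sigma_J=\sum_{i\in J}e_i$. The monomial basis identifies $\Lambda$ additively with an exterior algebra, whose product is denoted by $\wedge$.

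For flats $G\subset E$, let $\cB^G_E\subset\Lambda$ be spanned by the $e_B$ with $B$ a basis of $V^G_E$. The \emph{flag space} $\Fl^G_E$ is generated by the chains $G=F_0\lessdot\dots\lessdot F_s=E$, with the relations that the sum over all choices of one intermediate term is zero. Both groups are zero if $G\not\subset E$. The monomials $e_X$ with $X\subset E\setminus G$ and $\overline{G\cup X}=E$ span a complex $\cC^G_E$ with differential $\sigma_{E\setminus G}\wedge(-)$, whose first term is $\cB^G_E$.

\begin{proposition}\label{prop:flag}
The group $\Fl^G_E$ is free of rank $\mu^G_E$. Sending a chain to $\sigma_{F_s\setminus F_{s-1}}\cdots\sigma_{F_1\setminus F_0}\in\cB^G_E$ makes $\cC^G_E$ a resolution of $\Fl^G_E$.
\end{proposition}

\begin{proof}
This is a combination of known facts. The flag space is the top reduced cohomology of the open interval $(G,E)$, which is homotopic to a wedge of $\mu^G_E$ spheres of top dimension. The transpose of our map sends the dual basis vector $e_B^*$ to the elementary cycle of $B$, and these cycles generate the top homology (\cite[\S7.9]{Bj}; see also \cite[\S2]{SV}). So the map is a split injection. Its image is killed by the differential, because $\sigma_{E\setminus G}$ is the sum of the factors $\sigma_{F_j\setminus F_{j-1}}$. Taking complements identifies $\cC^G_E$ with the augmented chain complex of the independence complex of the dual matroid. Its homology is free of rank $\mu^G_E$ and lies in the top dimension \cite[Theorem 7.8.1]{Bj}. The result follows by comparing ranks.
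\end{proof}

From now on we regard $\Fl^G_E$ as a subgroup of $\cB^G_E$, and we put $\Fl^G=\bigoplus_E\Fl^G_E$ and $\cB^G=\bigoplus_E\cB^G_E$.

\subsection{The ring $A(V)$}\label{sec:algebra}
Consider the quiver whose vertices are the flats, with arrows $u_{EF}\colon F\to E$ and $v_{FE}\colon E\to F$ for each $F\lessdot E$. Paths are composed from right to left, and $1_F$ is the idempotent at $F$.

\begin{definition}\label{def:A}
The ring $A=A(V)$ is the path algebra over $\Z$ modulo the following relations.
\begin{enumerate}
\item[(A1)] If $H\subset E$ have ranks differing by two, then
\[\sum_{H\lessdot F\lessdot E}u_{EF}u_{FH}=0,\qquad\sum_{H\lessdot F\lessdot E}v_{HF}v_{FE}=0.\]
\item[(A2)] If $F\lessdot E$, then $v_{FE}u_{EF}=\sum_{i\in E\setminus F}m_F(i)\,1_F$.
\item[(A3)] If $F,F'\lessdot E$ are distinct and $H=F\cap F'$, then
\[v_{F'E}u_{EF}=\begin{cases}-\kappa(F,F')\,u_{F'H}v_{HF}&\text{if }H\lessdot F,\\0&\text{otherwise.}\end{cases}\]
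\end{enumerate}
\end{definition}

Exchanging $u_{EF}$ and $v_{FE}$ defines an anti-involution $a\mapsto a^*$, by which the dual of a left module is again a left module. By (A1), an element of $\Fl^G_E$ defines an element of $1_EA1_G$, namely a combination of paths in the arrows $u$.

Let $\beta$ be the positive definite form on $\cB^G$ for which the monomials are orthogonal and
\[\beta(e_B,e_B)=m_G(B).\]
For $G\subset F\lessdot E$ define $u_{EF}\colon\cB^G_F\to\cB^G_E$ and $v_{FE}\colon\cB^G_E\to\cB^G_F$ by
\[u_{EF}\,x=\sigma_{E\setminus F}\,x,\qquad
v_{FE}\,e_B=\begin{cases}m_F(i)\,e_ie_B&\text{if }B\setminus F=\{i\},\\0&\text{otherwise.}\end{cases}\]

\begin{lemma}
These operators are adjoint for $\beta$, and they make $\cB^G$ an $A$-module.
\end{lemma}

\begin{proof}
Adjointness follows from \eqref{eq:mult}. The first sum in (A1) acts by multiplication by $\sum e_je_i$, taken over all ordered bases $(i,j)$ of $V^H_E$. This is zero, and the second sum is its adjoint. Relation (A2) follows from $e_i^2=1$.

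For (A3) we may assume $G\subset H$. Let $e_B\in\cB^G_F$. Since $B\not\subset F'$, both sides kill $e_B$ unless $B\setminus H$ is a single element $j$. In that case $H\lessdot F$, and
\[v_{F'E}u_{EF}\,e_B=m_{F'}(j)\,e_j\sigma_{F'\setminus H}\,e_B,\qquad
u_{F'H}v_{HF}\,e_B=m_H(j)\,\sigma_{F'\setminus H}\,e_je_B.\]
Finally $m_{F'}(j)=[N_E:N_{F'}+N_F]\,[N_F:N_H+\Z a_j]=\kappa(F,F')\,m_H(j)$.
\end{proof}

\begin{proposition}\label{prop:pbw}
The subgroup $\Fl^G\subset\cB^G$ is the submodule generated by $1\in\cB^G_G$, and $A$ acts faithfully on $\bigoplus_G\Fl^G$. The module $A1_F$ has a filtration in which $\Fl^G$ occurs $\mu^G_F$ times, with $\Fl^F$ at the top.
\end{proposition}

\begin{proof}
Using (A2) and (A3) we can move all arrows $v$ in a path to the right. This proves the first claim, and shows that the map
\[\bigoplus_G\Fl^G\otimes\Fl^G_F\longrightarrow A1_F,\qquad f\otimes g\mapsto fg^*,\]
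is onto. Take a nonzero element of the source, and let $G$ be maximal among the flats where it has a nonzero component, say $\sum_jf_j\otimes g_j$. The other components act by zero on $\Fl^G$, since they pass through flats which do not contain $G$. So the element acts on $\Fl^G$ by $x\mapsto\sum_j\beta(g_j,x)f_j$, which is nonzero because $\beta$ is definite. Hence the map is bijective and the action is faithful.

For $a\in A$ and $f\in\Fl^G$, the product $af\in A1_G$ differs from $a\cdot f\in\Fl^G$ by terms indexed by flats strictly contained in $G$. Ordering the summands by increasing rank of $G$ therefore gives the filtration.
\end{proof}

\section{Hypertoric varieties}\label{sec:geom}

\subsection{Stratifications}
Let $T=\Hom(V,S^1)$, and let $K$ be the kernel of $(S^1)^I\to T$. The circle acts on $\C^2$ with weights $1$ and $-1$, with quotient map
\[h\colon\C^2\to\R^3=\R\oplus\C,\qquad h(z,w)=\bigl(\tfrac12(|z|^2-|w|^2),\,zw\bigr).\]
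We also write $h$ for the product map $(\C^2)^I\to(\R^3)^I$. Put $\bV=V\otimes\R^3=V_\R\oplus V_\C$, and define $\bV^F$, $\bV_F$ and $\bV^G_E$ in the same way. The variety $\M=\M(V)$ is the Hamiltonian reduction of $(\C^2)^I$ by the complexification of $K$. By the Kempf--Ness theorem its underlying space is
\[\M=h^{-1}(\bV)/K.\]
The induced map $\bmu\colon\M\to\bV$ is proper, and is the quotient by $T$.

Let $\oV^F$ be the complement in $\bV^F$ of the subspaces $\bV^E$ with $E\supsetneq F$, and define $\oV^G_E$ similarly. These spaces are simply connected, because the removed subspaces have codimension at least three. The stratum $S_F=\bmu^{-1}(\oV^F)$ has closure $\M(V^F)$. Its points have the connected stabilizer $T_F=\Hom(V_F,S^1)$, so it is a principal $T/T_F$-bundle over $\oV^F$, of real dimension $4d^F$. In particular, equivariant local systems on $S_F$ are constant.

A basis $b_1,b_2,\dots$ of $V^F_\R$ gives a dual basis of the Lie algebra of $T/T_F$. We orient $S_F$ by $(b_1\otimes\R^3,b_1^*,b_2\otimes\R^3,b_2^*,\dots)$. This does not depend on the basis.

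Choose a point of $\oV^F$ and a splitting $V_\R=V^F_\R\oplus V_{F,\R}$. Let $O^F\times O_F\subset\bV$ be a small product of balls around the point. Over this set the coordinates outside $F$ form a trivial $(S^1)^{I\setminus F}$-bundle, so
\begin{equation}\label{eq:slice}
\bmu^{-1}(O^F\times O_F)\cong O^F\times\bigl(T\times^{T_F}\M_F\bigr),\qquad\M_F:=\M(V_F).
\end{equation}
Here we have rescaled radially to identify $O_F$ with $\bV_F$. This homeomorphism respects the strata and their orientations. Thus the $S_F$ form a topological stratification, with normal slices $\M_F$. We fix one such slice for each $F$.

The symplectic leaves of $\M$ are the components of the loci with given stabilizer in $K$, and they form a Whitney stratification (see \cite{May}). The stabilizer over $S_F$ is $K\cap(S^1)^F=\Hom(\Z^F/V_F,S^1)$. Its support is the flat $F^\circ$ obtained from $F$ by removing the indices whose coordinate vectors lie in $V_F$, and the stabilizers over $S_F$ and $S_{F^\circ}$ are equal. So the leaves are indexed by the leaf flats $G$, and the leaf $\bigcup_{F^\circ=G}S_F$ contains $S_G$ as a dense open subset.

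\subsection{Perverse sheaves}
In the rest of this section $k$ is a field or $\Z$. We work in the $T$-equivariant bounded derived category of $\M$, constructible for the strata $S_F$. For such complexes, equivariance under $T$ and under its complexification are the same. The heart of the middle perversity is $\Perv_\all(\M,k)$. Let $j_G$ be the inclusion of $S_G$, and for a finitely generated $k$-module $L$ put
\[\Delta_G(L)={}^pH^0\bigl(j_{G!}L[2d^G]\bigr),\qquad\nabla_G(L)={}^pH^0\bigl(j_{G*}L[2d^G]\bigr).\]
Over a field the simple objects are the images $\IC_G$ of the canonical maps $\Delta_G(k)\to\nabla_G(k)$. Verdier duality $\D$ fixes them, and exchanges $\Delta_G(k)$ with $\nabla_G(k)$. The objects constructible along the leaves form a Serre subcategory, whose simple objects are the $\IC_G$ with $G$ a leaf flat. This is $\Perv_\leaf(\M,k)$.

We also use complexes on $\bV$ constructible for the strata $\oV^F$. We give them the $t$-structure in which the perverse degree on $\oV^F$ is $-2d^F$. By base change, $\bmu_*$ is left $t$-exact. Call the shifted constant sheaves $L_{\bV^G}[2d^G]$ \emph{elementary}.

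\begin{lemma}\label{lem:elem}
The perverse sheaves on $\bV$ are the iterated extensions of elementary objects.
\end{lemma}

\begin{proof}
For $F\supsetneq G$, the $*$-restriction of $L_{\bV^G}[2d^G]$ to $\oV^F$ lies in degree $-2d^G\le-2d^F-2$. Its $!$-restriction lies in degree $-2d^G+3(d^G-d^F)>-2d^F$. By \cite[1.4.23]{BBD}, this object is both the perverse $!$-extension and the intermediate extension of its restriction to $\oV^G$. So if $\oV^G$ is open in the support of a perverse sheaf $R$, adjunction gives an injection of an elementary object into $R$ whose cokernel has smaller support.
\end{proof}

\subsection{Morse functors}
Call $\xi\in V_\R^*$ \emph{generic} if it is nonzero on every nonzero $V^G$. We view $\xi$ as a function on $\bV=V_\R\oplus V_\C$ through the first summand, and hence as a function on $\M$. In either space let $W_\xi=\{-1<\xi\le1\}$. For a complex $R$, let $R_{W_\xi}$ be its restriction to $W_\xi$ extended by zero, and put
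\[\phi_\xi(R)=R\Gamma(R_{W_\xi})=R\Gamma\bigl(\{|\xi|\le1\},\{\xi=-1\};R\bigr).\]
Note that $\phi_\xi=\phi_\xi\circ\bmu_*$.

\begin{lemma}\label{lem:phi}
Let $\xi$ be generic. On constructible complexes on $\bV$ the functor $\phi_\xi$ is $t$-exact, and $R\Gamma_c(R_{W_\xi})\to\phi_\xi(R)$ is an isomorphism. If $R$ is perverse, restriction to the origin gives an isomorphism $\phi_\xi(R)\to H^0(R_0)$.
\end{lemma}

\begin{proof}
On an elementary object $L_{\bV^G}[2d^G]$, the three functors in question vanish if $d^G>0$, and give $L$ if $d^G=0$. Now apply Lemma \ref{lem:elem}. That lemma also shows that perverse sheaves have no stalk cohomology in odd degrees, so that $R\mapsto H^0(R_0)$ is exact on them.
\end{proof}

For a flat $F$, a functional $\xi$ which is generic for $V_F$, and a complex $P$ on $\M$, define
\[\Phi^\xi_F(P)=\phi_\xi(P|_{\M_F})[-2d^F],\qquad
\Psi_F(P)=\Gamma\bigl(\oV^F,\ \mathcal H^{-2d^F}({}^pH^0\bmu_*P)\bigr).\]
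The first functor has good formal properties, while the second involves no choices.

\begin{proposition}\label{prop:morse}
\begin{enumerate}
\item[(a)] The functors $\Phi^\xi_F$ are $t$-exact and commute with derived extension of scalars. If $P\ne0$, there is a flat $F$ such that $\Phi^\xi_F(P)\ne0$ for all generic $\xi$.
\item[(b)] There are natural isomorphisms $\Phi^{-\xi}_F(\D P)\cong R\Hom(\Phi^\xi_F(P),k)$.
\item[(c)] For $P\in{}^pD^{\ge0}$ there are natural isomorphisms $H^0\Phi^\xi_F(P)\cong\Psi_F(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S_F$ is open in the support of $P$, then $\Phi^\xi_F(P)$ is a shift of the stalk there, so it is nonzero. By \eqref{eq:slice}, the functor $P\mapsto P|_{\M_F}[-2d^F]$ is $t$-exact and commutes with $\D$. So for the rest of (a) and for (b) we may take $F=I$.

Left exactness follows from that of $\bmu_*$ and from Lemma \ref{lem:phi}. The lemma also lets us compute with compact supports, which gives the compatibility with extension of scalars. For right exactness we must show that $H^j_c(S_G\cap W_\xi;L)=0$ for $j>2d^G$. Since $S_G$ is a torus bundle of rank $d^G$, it is enough to show that $H^j_c(\oV^G\cap W_\xi;L)=0$ for $j>d^G$. This follows by induction on $d^G$ from the long exact sequence of an open subset, because $H^\bullet_c(\bV^G\cap W_\xi;L)=0$ when $d^G>0$.

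Scaling gives collars of the level sets $\xi=\pm1$ which respect the strata. Hence $\D(P_{W_\xi})\cong(\D P)_{W_{-\xi}}$, and (b) is Verdier duality.

For (c), split $T=T'\times T_F$. The preimage of the slice $\bV_F$ is $T'\times\M_F$, and by equivariance $P$ is pulled back there from $\M_F$. Thus
\[\phi_\xi\bigl((\bmu_*P)|_{\bV_F}[-2d^F]\bigr)\cong R\Gamma(T',k)\otimes\Phi^\xi_F(P).\]
By Lemma \ref{lem:phi}, $H^0$ of the left side is $\Psi_F(P)$. By (a), $H^0$ of the right side is $H^0\Phi^\xi_F(P)$.
\end{proof}

Consequently $\Psi=\bigoplus_F\Psi_F$ is exact and faithful on $\Perv_\all(\M,k)$. We call an object $P$ of $\Perv_\all(\M,\Z)$ \emph{free} if $\Psi(P)$ is a free abelian group. Subobjects of free objects are free. If $P$ is free, the proposition shows that $\D P$ is perverse and free, and that the derived tensor product $P\otimes k$ is perverse for every field $k$. Fixing a generic $\xi$ for each $F$, we get natural isomorphisms
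\begin{equation}\label{eq:dual}
\Psi_F(P)\cong\Phi_F^\xi(P)\cong\Phi_F^{-\xi}(\D P)^*\cong\Psi_F(\D P)^*,\qquad\Psi_F(P\otimes k)\cong\Psi_F(P)\otimes k.
\end{equation}

\section{Standard and costandard objects}\label{sec:std}

In this section the coefficient ring is $\Z$, and we write $\Delta_G=\Delta_G(\Z)$ and $\nabla_G=\nabla_G(\Z)$.

\subsection{Residues}
Choose a nonzero element $\nu_F\in\bigwedge^{r(F)}N_F$ for each flat. For $F\lessdot E$, call $a\in N_E/N_F$ positive if $a\wedge\nu_F$ is a positive multiple of $\nu_E$. A positive element identifies $\bV^F_E$ with $\R^3$, and so orients a sphere $\Sigma$ around the origin of this subspace of the slice $\bV_E$. Note that $\Sigma\subset\oV^F$.

Let $P$ be perverse and put $R={}^pH^0\bmu_*P$. On $\Sigma$ the complex $R$ lives in degrees at most $-2d^F=-2d^E-2$. We define the \emph{residue} $v_{FE}$ to be the composition
\[\Psi_E(P)=H^{-2d^E}(\bV_E,R)\longrightarrow H^{-2d^E}(\Sigma,R)=H^2(\Sigma,\mathcal H^{-2d^F}R)=\Psi_F(P).\]
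It is natural in $P$.

Let $G\subset E$ and $s=r(E)-r(G)$. For $i\in E\setminus G$, let $\omega_i\in H^2(\oV^G_E)$ be the pullback of the standard generator of $H^2(\R^3\setminus0)$ by the $i$th coordinate, and put $\omega_X=\prod_{i\in X}\omega_i$. We need the following known fact (see \cite{Mo,DPW}): the group $H^\bullet(\oV^G_E)$ is free, it is spanned by the $\omega_X$ with $X$ independent for $V^G_E$, and $H^{2s}(\oV^G_E)$ has rank $\mu^G_E$. It follows by adding one hyperplane at a time, since the Gysin sequence breaks into short exact sequences for reasons of parity.

\begin{proposition}\label{prop:costd}
There are isomorphisms
\[\Psi_E(\nabla_G(L))\cong H^{2s}(\oV^G_E)\otimes L\cong\Hom(\Fl^G_E,L),\]
under which the residue $v_{FE}$ is the transpose of $u_{EF}\colon\Fl^G_F\to\Fl^G_E$. If $G\not\subset E$, then $\Psi_E(\nabla_G(L))=0$.
\end{proposition}

\begin{proof}
Let $\bar\jmath$ be the inclusion of $\oV^G$ into $\bV$. The stalk cohomology of $\bar\jmath_*L$ along $\oV^E$ is $H^\bullet(\oV^G_E)\otimes L$, which vanishes above degree $2s$. So $\bar\jmath_*L[2d^G]$ is perverse. The natural map from it to $\bmu_*j_{G*}L[2d^G]$ has its cone in ${}^pD^{\ge1}$. As $\bmu_*$ is left exact, ${}^pH^0\bmu_*\nabla_G(L)=\bar\jmath_*L[2d^G]$. This gives the first isomorphism and the last claim, and reduces us to the case $L=\Z$.

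Let $B$ be a basis of $V^G_E$ and let $G\subset F\lessdot E$. The classes $\omega_i$ with $i\notin F$ are defined on a full neighborhood of $\Sigma$, and restriction to $\Sigma$ is linear over such classes. Therefore $v_{FE}\,\omega_B=0$ if $|B\setminus F|\ge2$. If $B\setminus F=\{i\}$, then $v_{FE}\,\omega_B=\pm\omega_{B\setminus i}$, the sign being that of $a_i$ in $N_E/N_F$.

For $e_B=e_{i_1}\cdots e_{i_s}$, let $\chi_B$ be the sign of $a_{i_1}\wedge\dots\wedge a_{i_s}\wedge\nu_G$ relative to $\nu_E$. We have just seen that the surjections
\begin{equation}\label{eq:omega}
(\cB^G_E)^*\longrightarrow H^{2s}(\oV^G_E),\qquad e_B^*\longmapsto\chi_B\,\omega_B,
\end{equation}
intertwine the transposes of the $u_{EF}$ with the residues. By taking iterated residues down to $G$, we see that the kernel of \eqref{eq:omega} annihilates $\Fl^G_E$. So we obtain a surjection $H^{2s}(\oV^G_E)\to(\Fl^G_E)^*$. It is an isomorphism, since both groups are free of rank $\mu^G_E$.
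\end{proof}

\begin{corollary}\label{cor:sing}
Let $P\in\Perv_\all(\M,\Z)$, and suppose that $x\in\Psi_G(P)$ is killed by all residues. Then there is a morphism $\Delta_G\to P$ which sends $1\in\Psi_G(\Delta_G)=\Z$ to $x$.
\end{corollary}

\begin{proof}
If $P$ is supported on $\overline{S_G}$, this is adjunction. Otherwise some $S_H$ with $H\ne G$ is open in the support, and we have an adjunction map $P\to\nabla_H(\Psi_HP)$. By the proposition, an element of $\Psi_G(\nabla_H(\Psi_HP))$ killed by all residues is zero. So $x$ comes from the kernel of this map, which has smaller support, and we conclude by induction.
\end{proof}

\subsection{The intersection form}
We next observe that $\Delta_G$ is free. By the proof of Proposition \ref{prop:morse}(a), the group $\Phi^\xi_E(\Delta_G)$ is isomorphic to $H^s_c(\oV^G_E\cap W_\xi)$. By Poincar\'e duality, $R\Gamma_c(\oV^G_E\cap W_\xi)[s]$ is dual to the value of $\phi_{-\xi}$ on the direct image of $\Z[2s]$ from $\oV^G_E$. That direct image is perverse, so by Lemma \ref{lem:phi} this value is the free group $H^{2s}(\oV^G_E)$.

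Thus $\D\Delta_G$ is perverse. By Proposition \ref{prop:morse}(b), the map $\D\Delta_G\to j_{G*}\Z[2d^G]$ induces an isomorphism on every $H^0\Phi^\xi_E$, so $\D\Delta_G=\nabla_G$. Now \eqref{eq:dual} and Proposition \ref{prop:costd} identify $\Psi_E(\Delta_G)$ with $\Fl^G_E$.

\begin{theorem}\label{thm:form}
There is a universal sign $\varepsilon$ such that the map $\Fl^G_E\to(\Fl^G_E)^*$ induced by the canonical morphism $\theta\colon\Delta_G\to\nabla_G$ is given by the form $\varepsilon^{r(E)-r(G)}\beta$.
\end{theorem}

The proof is given in Section \ref{sec:formproof}.

For a free object $P$, define $u_{EF}\colon\Psi_F(P)\to\Psi_E(P)$ to be $\varepsilon$ times the transpose, under \eqref{eq:dual}, of the residue $v_{FE}$ of $\D P$. In this way $\Psi$ becomes a functor from free objects to representations of the quiver of Section \ref{sec:algebra}. We do not yet claim that any relations hold.

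\begin{corollary}\label{cor:reps}
As representations of the quiver, $\Psi(\nabla_G)\cong(\Fl^G)^*$ and $\Psi(\Delta_G)\cong\Fl^G$.
\end{corollary}

\begin{proof}
Write $u'$ for the operators just defined and $u$ for those of Section \ref{sec:algebra}. By Proposition \ref{prop:costd}, $u'=\varepsilon u$ on $\Psi(\Delta_G)=\Fl^G$. Since $u'$ commutes with $\Psi(\theta)$, the theorem gives $u'\beta=\beta u=u\beta$ as maps $\Fl^G\to(\Fl^G)^*$. As $\beta$ is rationally invertible, $u'=u$ on $\Psi(\nabla_G)$. The arrows $v$ were matched in Proposition \ref{prop:costd}. Finally, $\Psi(\theta)$ is an isomorphism of $\Psi(\Delta_G)$ onto the subrepresentation $\beta(\Fl^G)\cong\Fl^G$.
\end{proof}

\section{Projective objects}\label{sec:proj}

\subsection{Construction over the integers}

\begin{proposition}\label{prop:sub}
If $P$ is free, every subrepresentation $L\subset\Psi(P)$ comes from a subobject of $P$. The functor $\Psi$ from free objects to representations is fully faithful.
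\end{proposition}

\begin{proof}
Choose a maximal subobject $P'\subset P$ with $\Psi(P')\subset L$, and suppose that the inclusion is strict. Take a minimal flat $G$ for which there is an element $x\in L\cap\Psi_G(P)$ not in $\Psi_G(P')$. Its image in $\Psi_G(P/P')$ is killed by all residues, so Corollary \ref{cor:sing} gives a morphism $\Delta_G\to P/P'$.

The fiber product $Y=P\times_{P/P'}\Delta_G$ is a subobject of $P\oplus\Delta_G$, so it is free. It is an extension of $\Delta_G$ by $P'$. Since $\Psi(\Delta_G)$ is generated by $1$, the representation $\Psi(Y)$ is generated by $\Psi(P')$ and $(x,1)$. So the image of $Y$ in $P$ is strictly larger than $P'$, and its image under $\Psi$ lies in $L$. This is a contradiction.

For fullness, apply the first statement to the graph of a homomorphism $\Psi(P_1)\to\Psi(P_2)$. We get a subobject of $P_1\oplus P_2$ which projects isomorphically onto $P_1$, and hence a morphism $P_1\to P_2$.
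\end{proof}

By Proposition \ref{prop:pbw}, the module $A1_F$ embeds in a finite sum of modules $\Fl^G=\Psi(\Delta_G)$. So there is a free object $\Pi_F$ with
\[\Psi(\Pi_F)=A1_F.\]
The same two propositions give a filtration of $\Pi_F$ in which $\Delta_G$ occurs $\mu^G_F$ times, with $\Delta_F$ at the top. If $P$ is free and $\Psi(P)$ is an $A$-module, then evaluation at $1_F$ is an isomorphism
\begin{equation}\label{eq:evZ}
\Hom(\Pi_F,P)\cong\Psi_F(P).
\end{equation}

\subsection{Passing to a field}
For the rest of Sections \ref{sec:proj}--\ref{sec:gale}, $k$ is a field. The complex $\Delta_G\otimes k$ is perverse, and extension of scalars is right $t$-exact, so $\Delta_G\otimes k=\Delta_G(k)$. Dually $\nabla_G\otimes k=\nabla_G(k)$. The perverse sheaf $\Pi^k_F=\Pi_F\otimes k$ inherits a filtration by the objects $\Delta_G(k)$.

\begin{proposition}\label{prop:rep}
For every $P\in\Perv_\all(\M,k)$, evaluation at $1_F$ is an isomorphism $\Hom(\Pi^k_F,P)\to\Psi_F(P)$.
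\end{proposition}

\begin{proof}
Say that an object $Y$ is \emph{generated} by $y\in\Psi_F(Y)$ if $y$ comes from no proper subobject.

Step 1: $\Pi^k_F$ is generated by $1_F$. For $P=\nabla_G(k)$ the evaluation map is onto, by \eqref{eq:evZ}. Its target has dimension $\mu^G_F$. Its source has dimension at most $\mu^G_F$, because $\dim\Hom(\Delta_H(k),\nabla_G(k))=\delta_{HG}$. So it is injective. Every nonzero quotient of $\Pi^k_F$ has a nonzero map to some $\nabla_G(k)$, and the claim follows. In particular, evaluation is injective for every $P$.

Step 2: if $Y$ is generated by an element of $\Psi_F(Y)$, then
\[\dim\Psi(Y)\le\sum_{S_G\subset\operatorname{supp}Y}\mu^G_F\,\dim\Psi(\Delta_G(k))\le\dim\Psi(\Pi^k_F).\]
Indeed, let $S_G$ be open in the support of $Y$. Evaluation at the generator embeds $\Psi_G(Y)^*=\Hom(Y,\nabla_G(k))$ in $\Psi_F(\nabla_G(k))$, so $\dim\Psi_G(Y)\le\mu^G_F$. The cokernel of the adjunction map $\Delta_G(k)\otimes\Psi_G(Y)\to Y$ has smaller support and is generated by the image of the generator. Now use induction.

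Step 3: given $x\in\Psi_F(P)$, let $Y$ be the smallest subobject of $\Pi^k_F\oplus P$ with $(1_F,x)\in\Psi_F(Y)$. The projection $Y\to\Pi^k_F$ is onto by Step 1, so it is an isomorphism by Step 2. Thus $Y$ is the graph of a morphism sending $1_F$ to $x$.
\end{proof}

It follows that $\Pi^k=\bigoplus_F\Pi^k_F$ is a projective generator. Comparing the proposition with \eqref{eq:evZ}, we see that the ring homomorphism
\[A\otimes k=\End\Bigl(\bigoplus_F\Pi_F\Bigr)^{\mathrm{op}}\otimes k\longrightarrow\End(\Pi^k)^{\mathrm{op}}\]
is bijective. So $\Psi$ is an equivalence from $\Perv_\all(\M,k)$ to finite-dimensional $A\otimes k$-modules. It takes $\Delta_G(k)$ to $\Fl^G\otimes k$ and $\nabla_G(k)$ to its dual. The kernel of $\Pi^k_F\to\Delta_F(k)$ is filtered by the standard objects of larger strata, so the category is highest weight. Theorem \ref{thm:form} also gives the following criterion.

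\begin{corollary}\label{cor:simple}
The object $\Delta_G(k)$ is simple if and only if $\beta$ is nondegenerate on $\Fl^G_E\otimes k$ for every flat $E\supset G$.\qed
\end{corollary}

\subsection{Coarser stratifications}
The leaf flats need not index a closed union of strata, so passing to $\Perv_\leaf(\M,k)$ requires an argument. Call a set $\cF$ of flats \emph{admissible} if $\Delta_G(k)\in\Perv_\cF(\M,k)$ for every $G\in\cF$.

\begin{lemma}\label{lem:adm}
If $\cF$ is admissible, then $\Perv_\cF(\M,k)$ is highest weight, with standard objects $\Delta_G(k)$, $G\in\cF$. Its bounded derived category embeds fully faithfully in that of $\Perv_\all(\M,k)$.
\end{lemma}

\begin{proof}
Let $G\notin\cF$ and $F\in\cF$. By duality $\nabla_F(k)$ lies in the subcategory, so there is no nonzero map from $\Delta_G(k)$ to $\IC_F$ or to $\nabla_F(k)/\IC_F$. Since $\Ext^1(\Delta_G(k),\nabla_F(k))=0$, both $\Hom(\Delta_G(k),-)$ and $\Ext^1(\Delta_G(k),-)$ vanish on the subcategory.

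We can therefore rearrange the filtration of $\Pi^k_F$ so that the factors with labels outside $\cF$ form a subobject. The quotient is projective in the subcategory, and has a standard filtration of the required form. For the last statement, note that the standard objects generate the derived category, as do the costandard objects, and that the groups $\Ext^\bullet(\Delta_G(k),\nabla_F(k))$ are the same in both highest weight categories.
\end{proof}

\begin{lemma}
The set of leaf flats is admissible. So is the set of cyclic flats, if no $m(B)$ vanishes in $k$.
\end{lemma}

\begin{proof}
Let $G\subset E$, with $G$ in the set and $E$ outside it. Then $E$ has a coloop $i$ such that, with $F=E\setminus i$, the number $m_F(i)$ is nonzero in $k$; in the first case we can choose $i$ with $m_F(i)=1$. The lattice $V_E$ contains $m_F(i)$ times the $i$th coordinate vector. If $i$ were in $G$, the same would be true of $V_G$, contrary to our assumption. So $G\subset F$.

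Every basis of $V^G_E$ contains $i$, so $u_{EF}v_{FE}$ acts on $\cB^G_E$ as the scalar $m_F(i)$. But it acts by zero on $\Psi_E(\IC_E)=k$, since $\Psi_F(\IC_E)=0$. Hence $\IC_E$ is not a composition factor of $\Delta_G(k)$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Derived homomorphisms between standard objects}\label{sec:dg}

Let $\cC$ be a highest weight category with finitely many simple objects. A \emph{model} of $\cC$ is a dg category quasi-equivalent to the one formed by projective resolutions of the standard objects. The standard objects generate $D^b(\cC)$, and $D^{\le0}(\cC)$ is the closure under extensions of their shifts $\Delta[j]$, $j\ge0$. So a model determines $\cC$, together with its standard objects, up to equivalence.

\subsection{Two dg categories}
In this subsection $G\subset F\subset E$ are arbitrary subsets of $I$. They are the objects of $\cE=\cE(V)$, and the group of morphisms from $E$ to $G$ is
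\[\cE(G,E)=\Lambda(E\setminus G).\]
There are no nonzero morphisms from $E$ to a set which it does not contain. For $G\subset X\subset E$, we say that the monomials $x=\pm e_{X\setminus G}$ have \emph{type} $X$, and we put
\[\deg x=\bigl(r(E)-r(X)\bigr)+\bigl(n(X)-n(G)\bigr).\]
Inserting or removing an index $i$ changes the degree by $\pm1$. Write $X\triangle i$ for the new type. There are two cases in which the degree goes up, and in them we define numbers $\tau(X,i)$ and $\check\tau(X,i)$ as follows:
\[
\begin{array}{l|c|c}
&\tau(X,i)&\check\tau(X,i)\\\hline
i\notin X,\ r(X\cup i)=r(X)&1&[Q_{X\cup i}:Q_X]\\
i\in X,\ r(X\setminus i)<r(X)&[N_X:N_{X\setminus i}+\Z a_i]&1
\end{array}
\]
In the other cases both numbers are $0$.

Let $x\in\cE(G,F)$ have type $X$ and let $y\in\cE(F,E)$ have type $Y$. Their product $xy$ in $\Lambda$ has the type $Z$ determined by $Z\cap F=X$ and $Z\cup F=Y$, and
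\begin{equation}\label{eq:deg}
\deg x+\deg y-\deg(xy)=2\bigl(r(Z)+r(F)-r(X)-r(Y)\bigr)\ge0.
\end{equation}
Equality holds exactly when $(Z,F)$ is modular. The differential and the composition of $\cE(V)$ are
\[Dx=(-1)^{r(G)}\sum_{i\in F\setminus G}\tau(X,i)\,e_ix,\qquad x\cdot y=\kappa(Z,F)\,xy.\]
We define $\cEc(V)$ by the same formulas, with $\check\tau$ and $\check\kappa$ in place of $\tau$ and $\kappa$.

\begin{proposition}\label{prop:dg}
These operations make $\cE(V)$ a dg category.
\end{proposition}

This is checked in Section \ref{sec:dgproof}. For saturated $V$, the same statement for $\cEc(V)$ will follow from Proposition \ref{prop:gale}.

\subsection{Identification of the model}

\begin{theorem}\label{thm:model}
If $\cF$ is admissible, the full subcategory of $\cE(V)\otimes k$ on $\cF$ is a model of $\Perv_\cF(\M,k)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:adm} it is enough to treat the set of all flats, so all objects below are flats. Write $(-1)^{r(G)}D=\delta+\partial$, where $\delta$ inserts an index and $\partial$ removes one. The Leibniz rule for $D$ gives
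\begin{equation}\label{eq:leib}
\partial(x\cdot y)=\partial x\cdot y+(-1)^{|x|}x\cdot\partial y.
\end{equation}
Put $1_{\le E}=\sum_{H\subset E}1_H$, and let $\sv_E\in A$ be the sum of all arrows $v$ between flats contained in $E$. We have subgroups
\[\cE_1(G,E):=1_{\le E}\Fl^G\ \subset\ \cE_0(G,E):=1_{\le E}\cB^G\ \subset\ \cE(G,E).\]
On $\cE_0(G,E)$ the operator $\partial$ is the action of $\sv_E$.

Step 1: $\cE_1(G,E)$ is a subcomplex, and its inclusion is a quasi-isomorphism. It is stable under $\sv_E$, and it is killed by $\delta$. If we filter $\cE(G,E)$ by the rank of the type, the associated graded complex is $\bigoplus_{G\subset H\subset E}\cC^G_H$. So the claim follows from Proposition \ref{prop:flag}. Since all the groups are free, it remains true over $k$.

Step 2: for each $y\in\cE_1(F,E)$ homogeneous in length, there is a unique $[y]\in1_{\le E}A1_{\le F}$ such that
\begin{equation}\label{eq:bracket}
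[y]\,x=(-1)^{|x||y|}\,x\cdot y\qquad\text{for all }G\subset F\text{ and all monomials }x\in\cE_0(G,F).
\end{equation}
Uniqueness holds because $A$ acts faithfully on $\bigoplus_G\cB^G$. For existence, let $y\in\Fl^F_{F'}$ and fix a flat $H\subset F$. Group the monomials $e_C$ of $y$ according to the flat $H'=\overline{H\cup C}$, so that $y=\sum_{H'}y_{H'H}$. Each $H'$ which occurs has rank $r(H)+|y|$ and satisfies $\overline{H'\cup F}=F'$. By submodularity, $H'\cap F=H$ and the pair $(H',F)$ is modular.

The element $y_{H'H}\in\cB^H_{H'}$ is obtained from $y$ by setting $e_i=0$ for $i\notin H'$. This operation respects $\wedge$, so $\sigma_{H'\setminus H}\wedge y_{H'H}=0$. Thus $y_{H'H}\in\Fl^H_{H'}$ by Proposition \ref{prop:flag}. Viewed as an element of $A$, it acts on $\cB^G_H$ by left multiplication in $\Lambda$. For $x\in\cB^G_H$ we have $x\cdot y_{H'H}=\kappa(H',F)\,x\,y_{H'H}$. So we can take
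\[[y]=\sum_{H,H'}\kappa(H',F)\,y_{H'H}.\]

Since $\Fl^G$ is a submodule, \eqref{eq:bracket} shows that $\cE_1$ is closed under composition. Associativity, \eqref{eq:leib} and uniqueness give
\begin{equation}\label{eq:ids}
[y\cdot y']=(-1)^{|y||y'|}[y'][y],\qquad[\partial y]=\sv_E[y]-(-1)^{|y|}[y]\sv_F.
\end{equation}

Step 3: projective resolutions. Let $P_E=A1_{\le E}$, graded so that $A1_H$ has degree $r(H)$. For $b\in1_HA1_{H'}$ define the $A$-linear map
\[\rho(b)\colon A1_H\to A1_{H'},\qquad a\mapsto(-1)^{r(H)(r(H')-r(H))}ab,\]
and extend additively in $b$. By (A1), $-\rho(\sv_E)$ is a differential on $P_E$. Acting on $1\in\Fl^E$ gives a chain map $P_E\to\Fl^E[-r(E)]$. We claim that it is a quasi-isomorphism after tensoring with $k$.

It is enough to check this after taking derived homomorphisms into each costandard module $(\Fl^G\otimes k)^*$. For $G=E$ or $G\not\subset E$ this is clear. For $G\subsetneq E$ we must show that $\Hom_A(P_E,(\Fl^G\otimes k)^*)$ is acyclic. Up to signs, it is dual to $1_{\le E}\Fl^G\otimes k$ with the sum of the arrows $u$ as differential. That is a subcomplex of $\Lambda(E\setminus G)\otimes k$ with differential $\sigma_{E\setminus G}\wedge(-)$. The inclusion is a quasi-isomorphism by the filtration argument of Step 1, and the larger complex is an acyclic Koszul complex.

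Step 4: by \eqref{eq:ids}, the maps $\rho([y])\colon P_E\to P_F$, of degree $-|y|$, are compatible with composition, and the differential of $\rho([y])$ is $\rho([\partial y])$. Now replace each $P_E$ by $P_E[r(E)]$. This changes the degree of $\rho([y])$ to $r(E)-r(F)-|y|=\deg y$ and multiplies its differential by $(-1)^{r(F)}$. We have thus obtained a dg functor from $\cE_1\otimes k$ to projective resolutions of the standard modules. The composition
\[\cE_1(F,E)\longrightarrow\Hom_A(P_E,P_F)\longrightarrow\Hom_A(P_E,\Fl^F)=1_{\le E}\Fl^F\]
sends $y$ to $\pm[y]1=\pm y$, so it is an isomorphism. Over $k$ the second map is a quasi-isomorphism by Step 3, and hence so is the first. Together with Step 1 this proves the theorem.
\end{proof}

\section{Gale duality}\label{sec:gale}

Now let $V$ be saturated, which means that the numbers $m(B)$ have no common factor, and put $V^!=V^\perp\subset\Z^I$. We mark the data attached to $V^!$ with an exclamation point, and we write $X^c=I\setminus X$. The dual lattice of $V^!$ is $\Z^I/V$, and $a_i^!$ is the class of the $i$th coordinate vector. We have the standard identities
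\[r^!(X^c)=n(I)-n(X),\qquad n^!(X^c)=r(I)-r(X),\qquad m^!(X^c)=m(X).\]
Complementation exchanges the cyclic flats of $V$ and of $V^!$.

\subsection{The Ringel dual}

\begin{proposition}\label{prop:gale}
There is an isomorphism $\Gamma\colon\cE(V)^{\mathrm{op}}\to\cEc(V^!)$ which sends each subset of $I$ to its complement.
\end{proposition}

\begin{proof}
By the identities above, the type $X$ in $\cE(G,E)$ has the same degree as the type $X^c$ in $\cEc^!(E^c,G^c)$, and complementation preserves modular pairs.

We first compare the structure constants. If $i$ is a coloop of $X$, then $\tau(X,i)$ is the positive generator of $a_i(V\cap\Z^{X^c\cup i})$. This is the order of $a^!_i$ modulo $Q^!_{X^c}$. It follows that $\tau(X,i)=\check\tau^!(X^c,i)$ in all cases.

Let $(Z,F)$ be modular, with intersection $X$ and union $Y$. The complex $N_X\to N_Z\oplus N_F\to N_Y$ has homology only in its last term, of order $\kappa(Z,F)$. So the dual complex $V_Y\to V_Z\oplus V_F\to V_X$ has homology only in the middle, of the same order. It is a subcomplex of the short exact sequence $\Z^Y\to\Z^Z\oplus\Z^F\to\Z^X$. Its middle homology is therefore
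\[\ker\bigl(\Z^Y/V_Y\to\Z^Z/V_Z\oplus\Z^F/V_F\bigr)=(Q^!_{Z^c}\cap Q^!_{F^c})/Q^!_{Y^c}.\]
Thus $\kappa(Z,F)=\check\kappa^!(Z^c,F^c)$.

It remains to choose signs. Put $\eta_{GE}=e_G^{-1}e_E=\pm e_{E\setminus G}$. For a monomial $x\in\cE(G,E)$ define $\Gamma(x)=(-1)^{\epsilon(x)}x\,\eta_{GE}$, where
\[\epsilon(x)=|x|\bigl(r(G)+r^!(E^c)\bigr)+\binom{|E\setminus G|}2+\binom{r(E)-r(G)}2.\]
This complements the type. Left and right multiplication commute, and the first term of $\epsilon$ converts the sign $(-1)^{r(G)}$ in $D$ to $(-1)^{r^!(E^c)}$. So $\Gamma$ commutes with the differentials.

For $x\in\cE(G,F)$ and $y\in\cE(F,E)$, put $j=|F\setminus G|$, $j'=|E\setminus F|$, $s=r(F)-r(G)$ and $s'=r(E)-r(F)$. Then
\begin{gather*}
xy\,\eta_{GE}=(-1)^{jj'+|x|j'+|x||y|}\,(y\,\eta_{FE})(x\,\eta_{GF}),\\
\epsilon(xy)-\epsilon(x)-\epsilon(y)\equiv|x|(j'+s')+|y|s+jj'+ss'\pmod2.
\end{gather*}
The two exponents add up to $(|x|+s)(|y|+s')\equiv\deg x\deg y$ modulo $2$. Hence $\Gamma(x\cdot y)=(-1)^{\deg x\deg y}\,\Gamma(y)\cdot\Gamma(x)$.
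\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first statement is Theorem \ref{thm:model}. Derived homomorphisms from a tilting generator give a derived equivalence from a highest weight category to its Ringel dual, which takes costandard objects to standard objects \cite{Ri}. So the dg category of costandard objects of $\Perv_\cF(\M,k)$ is a model of the Ringel dual. Verdier duality is an exact anti-equivalence of $\Perv_\cF(\M,k)$, and it identifies this dg category with the opposite of the dg category of standard objects. Now apply Proposition \ref{prop:gale}.
\end{proof}

\subsection{Comparison with the Gale dual variety}
For a modular pair $(Z,F)$ with intersection $X$ and union $Y$, we have
\begin{equation}\label{eq:kk}
\kappa(Z,F)\,\check\kappa(Z,F)=\frac{m(X)\,m(Y)}{m(Z)\,m(F)}.
\end{equation}
To see this, compute the index of $Q_Z\oplus Q_F$ in $N_Z\oplus N_F$ from the kernels and images of the two addition maps. It equals $[N_X:Q_Z\cap Q_F]\,[N_Z+N_F:Q_Y]$.

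\begin{proposition}\label{prop:rescale}
If $m(B)^2$ has the same nonzero value in $k$ for all bases $B$, then $\cE(V)\otimes k\cong\cEc(V)\otimes k$ by an isomorphism which fixes the objects.
\end{proposition}

\begin{proof}
All the $m(X)$ are invertible in $k$. For $X\subset I$, choose a maximal independent subset $B_X\subset X$ and put $t(X)=m(B_X)^2\in k^\times$. If $C$ is a basis of $V^{\overline X}$, then $m(B_X)\,m_{\overline X}(C)=m(B_X\cup C)$. So the hypothesis implies that $t(X)$ depends only on $\overline X$.

Put $c(X)=t(X)/m(X)$, and multiply each monomial of type $X$ in $\cE(G,E)$ by $c(X)/c(G)$. This is an isomorphism of dg categories provided that
\[\tau(X,i)\,c(X\triangle i)=\check\tau(X,i)\,c(X),\qquad\kappa(Z,F)\,c(Z)\,c(F)=\check\kappa(Z,F)\,c(X)\,c(Y),\]
where in the second equation $X=Z\cap F$ and $Y=Z\cup F$.

If $i\in\overline X\setminus X$, then $t(X\cup i)=t(X)$ and $m(X)=\check\tau(X,i)\,m(X\cup i)$. If $i$ is a coloop of $X$, then \eqref{eq:mult} gives $m(X)=\tau(X,i)\,m(X\setminus i)$ and $t(X)=\tau(X,i)^2\,t(X\setminus i)$. This proves the first equation.

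For the second we may assume that $(Z,F)$ is modular. Choose $B_Z$ and $B_F$ containing $B_X$. Their union is a maximal independent subset of $Y$, and $\check\kappa(B_Z,B_F)=1$. Applying \eqref{eq:kk} to $(B_Z,B_F)$ gives $\kappa(Z,F)^2=t(X)t(Y)/(t(Z)t(F))$. Dividing by \eqref{eq:kk} for $(Z,F)$ gives the second equation.
\end{proof}

\begin{remark}\label{rem:invert}
Suppose only that no $m(B)$ vanishes in $k$. The same computation with $c(X)=1/m(X)$ identifies $\cEc(V)\otimes k$ with the dg category obtained from $\cE(V)\otimes k$ by inverting all the nonzero numbers $\tau$ and $\kappa$.
\end{remark}

The failure of duality can already be seen in rank one.

\begin{lemma}\label{lem:rankone}
Let $U=\Z(\pm\alpha,\dots,\pm\alpha,\pm\gamma)\subset\Z^{b+1}$, where $b\ge1$ and $\alpha,\gamma$ are coprime positive integers. If $b\alpha+\gamma=0$ in $k$, then $\Perv_\cyc(\M(U),k)$ is not semisimple. If $\alpha(\alpha+b\gamma)\ne0$ in $k$, then $\Perv_\cyc(\M(U^!),k)$ is semisimple.
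\end{lemma}

\begin{proof}
Let $I=\{1,\dots,b+1\}$. The only flats of $U$ are $\emptyset$ and $I$, and both are cyclic. We have $\Fl^\emptyset_I=\Z\sigma_I$ and $\beta(\sigma_I,\sigma_I)=b\alpha+\gamma$. If this vanishes, then the indecomposable object $\Delta_\emptyset(k)$ is not simple, by Corollary \ref{cor:simple}.

The matroid of $U^!$ is a single circuit, with cyclic flats $\emptyset$ and $I$. A flat $F\ne I$ is independent and omits at least two indices. On $\Fl^\emptyset_F=\Z e_F$ the form has value $m^!(F)$. This divides $\alpha$, because $F$ lies in a basis $I\setminus j$ with $j\le b$. By Proposition \ref{prop:flag}, $\Fl^\emptyset_I$ consists of the elements $\sum_jc_je_je_I$ with $\sum_jc_j=0$. The form on this lattice is $\alpha(c_1^2+\dots+c_b^2)+\gamma c_{b+1}^2$, and its determinant is $\alpha^{b-1}(\alpha+b\gamma)$. Under our hypothesis, both $\IC_\emptyset$ and $\IC_I$ are therefore standard and costandard at once, so there are no nontrivial extensions.
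\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Assume (a). As $V$ is saturated, no $m(B)$ is divisible by $p$. Each of the three operations replaces the list of numbers $m(B)$ by a list of some of them, divided by their greatest common divisor. So (a) holds for every $U$ derived from $V$, and also for $U^!$. By Theorem \ref{thm:B} and Proposition \ref{prop:rescale}, the Ringel dual of $\Perv_\cyc(\M(U),k)$ has as a model the full subcategory of $\cE(U^!)\otimes k$ on the cyclic flats. This is also a model of $\Perv_\cyc(\M(U^!),k)$, which proves (b).

Suppose that (a) fails. Any two bases are joined by a sequence of exchanges, so there are bases $X\cup i$ and $X\cup j$ whose multiplicities have different squares in $k$. We may assume that $m(X\cup i)\ne0$ in $k$. Restrict to the hyperplanes in $X$, and delete all remaining coordinates other than $i$ and $j$. The result is a lattice $\Z(\pm\alpha,\pm\gamma)$ with $\alpha\ne0$ and $\alpha^2\ne\gamma^2$ in $k$.

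Choose $b\ge1$ with $b\alpha+\gamma=0$ in $k$, and form $U$ by taking $b$ copies of the coordinate $i$. Then $\alpha(\alpha+b\gamma)=\alpha^2-\gamma^2\ne0$ in $k$. By Lemma \ref{lem:rankone}, exactly one of the two categories in (b) is semisimple, so they are not Ringel dual.

For the last statement take $\alpha=1$ and $b=\gamma=p$. Then $m^!(F)=1$ for each flat $F\ne I$ of $V^!$, so on both sides the only leaf flats are $\emptyset$ and $I$. The lemma applies again.
\end{proof}

\subsection{Examples}

\begin{example}
For $V=\Z(1,1,2)$ the two determinants in Lemma \ref{lem:rankone} are $4$ and $5$. So duality fails in characteristic $5$, although $5$ divides no nonzero minor. For $V=\Z(1,2,2)$ the variety $\M$ has two leaves and $\M^!$ has three. This is why Theorem \ref{thm:C}(b) is stated for cyclic flats.
\end{example}

\begin{example}
Let $d=2$, and suppose that the $a_i$ are primitive and pairwise independent. The matrix of $\beta$ on the chains $\emptyset\lessdot\{i\}\lessdot I$ is the Laplacian of the complete graph on $I$ with edge weights $m(\{i,j\})$. So the determinant of $\beta$ on $\Fl^\emptyset_I$ is a weighted count of spanning trees. Such counts appear in Hepworth's computation \cite{He} of the fourth cohomology of toric $3$-Sasakian $7$-manifolds.

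For the vectors $(1,0)$, $(0,1)$, $(1,1)$, $(2,-3)$ the determinant is $122$. For the Gale dual vectors $(1,2)$, $(1,-3)$, $(-1,0)$, $(0,-1)$ it is $114$. Duality thus fails in characteristics $19$ and $61$, even though all vectors on both sides are primitive. For the arrangement of type $B_2$ the determinant is $24$, so in characteristic $3$ Theorem \ref{thm:C} gives a duality between categories which are not semisimple.
\end{example}

\section{Technical proofs}\label{sec:tech}

\subsection{Proof of Theorem \ref{thm:form}}\label{sec:formproof}
The homeomorphism \eqref{eq:slice} respects orientations and all our shifts are even. So we may replace $V$ by $V^G_E$, and assume that there are no loops, $G=\emptyset$ and $E=I$. Let $S=S_\emptyset$, an oriented manifold of dimension $4d$, and let $\xi$ be the chosen generic functional. For any space $Y$ on which $\xi$ is defined, put
\[H_\pm(Y)=H^{2d}_c(Y\cap W_{\pm\xi}).\]
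Then $\Phi_I^{\pm\xi}(\Delta_\emptyset)=H_\pm(S)$ and $\Phi_I^{\pm\xi}(\nabla_\emptyset)=H^{2d}(S,\Z_{W_{\pm\xi}})$. The morphism $\theta$ forgets supports. The perfect pairings of Proposition \ref{prop:morse}(b) are given by cup product followed by integration over $S\cap\{|\xi|<1\}$.

Given a basis $B$, write $\xi=\sum_{i\in B}c_ia_i$. By genericity no $c_i$ is zero. The generator of $H^2(\R^3\setminus0)$ lifts uniquely to a class supported on either of the rays $\pm\R_{>0}\times0\subset\R\oplus\C$. For $i\in B$, pull back by the $i$th coordinate the lift supported on the ray through $\pm c_i$, and let $\omega_B^\pm$ be the product of these classes on $S$. On its support we have $\pm\xi>0$, and $z_iw_i=0$ for all $i\in B$. So it defines an element of $\Phi_I^{\pm\xi}(\nabla_\emptyset)$. By the construction in Proposition \ref{prop:morse}(c), this element corresponds to $\omega_B\in\Psi_I(\nabla_\emptyset)$.

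By \eqref{eq:omega}, the element of $\Fl^\emptyset_I$ corresponding to $\alpha\in H_+(S)$ is $\sum_B\chi_B(\int\alpha\,\omega_B^-)\,e_B$. So the theorem says that $\theta(\alpha)=\varepsilon^d\sum_Bm(B)(\int\alpha\,\omega_B^-)\,\omega_B^+$. Equivalently, we must prove that
\begin{equation}\label{eq:int}
\int\alpha\,\alpha'=\varepsilon^d\sum_Bm(B)\int\alpha\,\omega_B^-\int\omega_B^+\,\alpha'
\end{equation}
for all $\alpha\in H_+(S)$ and $\alpha'\in H_-(S)$. We may assume that $d>0$.

Step 1: $V=\Z^I$. Here $S=(\C^2\setminus0)^I$, and $\xi$ is a real quadratic form of signature $(2d,2d)$ on $\M=(\C^2)^I$. The set $\{|\xi|\le1\}$ is contractible, and each of the level sets $\xi=\pm1$ is homotopic to $S^{2d-1}$. By Lemma \ref{lem:phi}, $H_\pm(\M)\cong\Z$.

The classes $\omega_I^\pm$ extend to Thom classes of two complementary coordinate subspaces of $\M$, which meet $\{|\xi|\le1\}$ in compact discs. They therefore lie in $H_\pm(\M)$, and $\int\omega_I^+\omega_I^-=\varepsilon^d$, where we define $\varepsilon=\pm1$ to be the value for $d=1$. In particular they are generators. The extensions by zero of $\alpha$ and $\alpha'$ are multiples of $\omega_I^+$ and $\omega_I^-$, and \eqref{eq:int} follows.

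Step 2: $V\subset\Z^I$ has finite index $m=m(I)$. Then $K$ has order $m$, and $(\C^2\setminus0)^I\to S$ is an orientation preserving covering of degree $m$. Pulling back multiplies each of the three integrals in \eqref{eq:int} by $m$, so the formula follows from Step 1.

Step 3: the general case. Choose $\lambda\in\C^I$ so that the coordinates in a set $X$ have a common zero on $V_\C+\lambda$ only if $X$ is independent. For $t\in\R$ put $\bV_t=V_\R\times(V_\C+t\lambda)$ and
\[S^t=\bigl(h^{-1}(\bV_t)\cap(\C^2\setminus0)^I\bigr)/K.\]
These are principal $T$-bundles over open subsets of the $\bV_t$. They are the fibers of a submersion onto $\R$, with $S^0=S$. The function $\xi$, the orientation of the fibers and the classes $\omega_B^\pm$ are defined on the total space by the same formulas as before. Since $\alpha$ and $\alpha'$ have compact supports, they extend to classes with proper supports over an interval around $0$. On this interval the integrals in \eqref{eq:int} are constant. So it suffices to prove \eqref{eq:int} on $S^t$ for $t\ne0$.

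For each basis $B$, let $q_B\in V_\C+t\lambda$ be the point where the coordinates in $B$ vanish. Choose disjoint open balls $O_B$ around these points, such that the coordinates outside $B$ have no zero on $O_B$. Let $Y_B\subset S^t$ be the part over $V_\R\times O_B$. We claim that
\[\bigoplus_BH_\pm(Y_B)\longrightarrow H_\pm(S^t)\]
is an isomorphism. Let $C\subset\bV_t$ be the complement of the sets $V_\R\times O_B$, and let $R$ be the direct image with proper supports of $\Z_{S^t}$ on $\bV_t$. We need $R\Gamma_c(C\cap W_{\pm\xi},R)=0$. The complex $R$ lies in the triangulated category generated by the constant sheaves on the affine subspaces of $\bV_t$ cut out by sets of $\R^3$-valued coordinates. If such a subspace is a point, it misses $C$. Otherwise it meets $C$ in a product with a factor $V^F_\R\ne0$, on which $\xi$ is nonzero. Its intersection with $C\cap W_{\pm\xi}$ then has a half-open interval as a factor, so it has no cohomology with compact supports. This proves the claim.

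We may thus assume that $\alpha\in H_+(Y_B)$ and $\alpha'\in H_-(Y_{B'})$. The classes $\omega_{B''}^\pm$ are supported over $V_\R\times\{q_{B''}\}$. So if $B\ne B'$, both sides of \eqref{eq:int} vanish, and if $B=B'$, only the term indexed by $B$ remains. Over the contractible set $V_\R\times O_B$ the coordinates outside $B$ form a trivial torus bundle. Trivializing it identifies $Y_B$ with an open subset of the open stratum for the lattice $V_B\subset\Z^B$, compatibly with $\xi$, the orientation and the classes $\omega_B^\pm$. This lattice has index $m(B)$, so Step 2 finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop:dg}}\label{sec:dgproof}
It is clear that $1\in\cE(G,G)$ is an identity. We check the other three axioms on monomials.

\emph{The square of the differential.} The terms of $D^2x$ involving the same index twice vanish. For $i\ne j$ we need
\[\tau(X,i)\,\tau(X\triangle i,j)=\tau(X,j)\,\tau(X\triangle j,i).\]
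Each side is nonzero exactly when changing both indices raises the degree by two, so assume this. If both indices are inserted, both sides are $1$. If both are removed, both sides are $m_{X\setminus\{i,j\}}(\{i,j\})$. If $i$ is inserted and $j$ is removed, then $N_{X\cup i}=N_X$ and $N_{(X\cup i)\setminus j}=N_{X\setminus j}$, so both sides are $\tau(X,j)$.

\emph{The Leibniz rule.} Let $x\in\cE(G,F)$ and $y\in\cE(F,E)$ have types $X$ and $Y$, and let $xy$ have type $Z$. Since $\deg x\equiv|x|+r(F)+r(G)$ modulo $2$, the signs of $e_ixy$ in $D(x\cdot y)$ and in $Dx\cdot y+(-1)^{\deg x}x\cdot Dy$ agree. With $Z'=Z\triangle i$, we must show that
\[\kappa(Z,F)\,\tau(Z,i)=\begin{cases}\tau(X,i)\,\kappa(Z',F)&\text{if }i\in F,\\\tau(Y,i)\,\kappa(Z',F)&\text{if }i\notin F.\end{cases}\]
By \eqref{eq:deg}, each side is nonzero exactly when $\deg(e_ixy)=\deg x+\deg y+1$. Assume this, so that $(Z,F)$ and $(Z',F)$ are modular. If $i$ is inserted, then $N_{Z'}=N_Z$ and the numbers $\tau$ equal $1$, so the two sides agree.

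Suppose that $i\notin F$ is removed. Then $N_Z\cap N_F=N_X\subset N_{Z'}$, and both sides equal $[N_Y:N_{Z'}+N_F+\Z a_i]$.

Suppose that $i\in F$ is removed. Using $N_Z\cap N_F=N_X$ and $N_{Z'}\cap N_X=N_{X\setminus i}$, we get
\begin{align*}
\tau(Z,i)&=[N_Z:N_{Z'}+N_X]\,[N_{Z'}+N_X:N_{Z'}+\Z a_i]\\
&=[N_Z+N_F:N_{Z'}+N_F]\;\tau(X,i).
\end{align*}
Multiplying by $\kappa(Z,F)=[N_Y:N_Z+N_F]$ gives the required identity.

\emph{Associativity.} Let $F\subset F'$ be the two middle objects in a triple product, and let $Z$ be the type of the product. We need
\[\kappa(Z\cap F',F)\,\kappa(Z,F')=\kappa(Z\cup F,F')\,\kappa(Z,F).\]
By \eqref{eq:deg}, each side is nonzero exactly when the degree of the triple product is the sum of the three degrees. So assume that all four pairs are modular. Put $Y=(Z\cup F)\cap F'$ and $c=[N_{Z\cup F}:N_Z+N_Y]$. Since $N_{Z\cup F}\cap N_{F'}=N_Y$, we have
\[\kappa(Z,F')=\kappa(Z\cup F,F')\,[N_{Z\cup F}+N_{F'}:N_Z+N_{F'}]=\kappa(Z\cup F,F')\,c.\]
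Since $N_Z\cap N_Y=N_{Z\cap F'}$, we have
\[\kappa(Z,F)=c\,[N_Z+N_Y:N_Z+N_F]=c\,[N_Y:N_{Z\cap F'}+N_F]=c\,\kappa(Z\cap F',F).\]
These two equations give the identity.\qed

\end{document}
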